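\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\pk}{\mathfrak D}
\newcommand{\bs}{\mathbf s}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\E}{\mathbb E}
\newcommand{\Cf}{C_{\mathrm f,0}}
\newcommand{\Mf}{M_{\mathrm f}}
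\newcommand{\Ff}{\cF_{\mathrm f}}

\title{The Zero-Error Capacity of State-Dependent Channels\\ with Little or No Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A single-letter condition is shown to be necessary and sufficient for the Gelfand-Pinsker channel to have positive zero-error capacity without feedback. This solves a problem of Bracher and Lapidoth. When positive, the capacity is the growth rate of a packing number and is at least $\log(1+1/|\cS|)$, a bound that is attained for every number $|\cS|$ of states. The zero-error feedback capacity, when positive, is shown to be the logarithm of the value of a linear program. One $K$-ary feedback symbol per codeword approaches it to within $O(1/K)$, and this order cannot be improved. A question on cost-constrained states is also answered.
\end{abstract}

\section{Introduction}

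Bracher and Lapidoth \cite{BL} determined the zero-error capacity of a state-dependent discrete memoryless channel (SD-DMC) whose encoder knows the state sequence in advance, as in the model of Gelfand and Pinsker \cite{GP}, and sees every past output. They showed that the capacity can drop to zero when the feedback is removed, and they left open for which channels it does. We solve this problem, and we show that their feedback capacity can be approached with almost no feedback.

Without feedback, the capacity is positive if, and only if, (iff) a condition holds that differs from theirs only in the order of two quantifiers (Theorem~\ref{th:pos}). The code that proves this is built from a winning strategy in a hat-guessing game. Once a single bit can be sent, a block-Markov scheme yields a formula for the capacity (Theorem~\ref{th:cap}) and the exact value of the smallest positive capacity with a given number of states (Corollary~\ref{co:gap}). The formula is multi-letter, and it contains the Shannon capacity of graphs as a special case. It becomes single-letter when the possible outputs form intervals (Corollary~\ref{co:int}).

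With feedback, we replace the min-max-min formula of \cite{BL} by a linear program, and we determine the logarithm of the largest number of messages at blocklength $n$ to within $O(\log n)$. The receiver need only speak once: a $K$-ary reply loses $O(1/K)$ in rate (Theorem~\ref{th:fb}). The loss is of exactly this order whenever the no-feedback capacity is positive and feedback increases it (Theorem~\ref{th:tight}). Finally, we decide when the feedback capacity is positive under the blockwise state constraint of \cite{BL} (Theorem~\ref{th:cost}).

The remainder of this section fixes notation, reviews earlier work, and describes the hat game. The results are stated in Section~\ref{sec:res}, and the main ones are proved in Section~\ref{sec:proofs}. Section~\ref{sec:sum} sums up, and the appendices supply the remaining proofs.

\subsection{Notation and Terminology}

The channel $W(y|x,s)$ has finite input, state, and output alphabets $\cX$, $\cS$, and $\cY$. Every state sequence can occur. Only the supports
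\[
\cY_{x,s}=\{y\in\cY : W(y|x,s)>0\}
\]
matter, and for $n$-tuples we put $\cY_{\bx,\bs}=\cY_{x_1,s_1}\times\dots\times\cY_{x_n,s_n}$. We write $\log$ for the binary logarithm and $[1:n]$ for $\{1,\dots,n\}$. If $w$ is a weight function or a probability mass function (PMF), then $w(\cB)$ is the total weight of the set $\cB$, and $w^n$ is the $n$-fold product weight.

A state sequence $\bs\in\cS^n$ \emph{can force} $\cD\subseteq\cY^n$ if $\cY_{\bx,\bs}\subseteq\cD$ for some $\bx\in\cX^n$. The set of all such $\bs$ is denoted $\cF(\cD)$. A \emph{packing} $\pk$ of $\cY^n$ is a family of pairwise disjoint nonempty subsets of $\cY^n$, and $N_\pk(\bs)$ is the number of its members that $\bs$ can force. Throughout,
\begin{equation}\label{eq:tau}
\tau_n=n\ln\bigl(|\cS|\,|\cY|\bigr)+1 .
\end{equation}
Results in \cite{BL} are cited by their numbers in the arXiv version.

\subsection{Earlier Work}

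For a single state, Shannon \cite{Sh} showed that the zero-error capacity is positive, with or without feedback, iff two inputs have disjoint supports. In that case the feedback capacity is the logarithm of a fractional packing number. The same number governs zero-error list decoding \cite{El}.

For several states, \cite[Theorems~2.3 and~2.4]{BL} assert that the zero-error feedback capacity $\Cf$ is positive iff
\begin{equation}\label{eq:posf}
\forall\, s\quad\forall\, s'\quad\exists\, x\quad\exists\, x'\colon\qquad \cY_{x,s}\cap\cY_{x',s'}=\emptyset ,
\end{equation}
and that it then equals
\begin{equation}\label{eq:BL}
\min_{P_S}\ \max_{P_{U,X|S}}\ \min_{P_{Y|U,X,S}}\ I(U;Y)-I(U;S).
\end{equation}
Here $U$ ranges over a finite set, and the inner minimum is over the laws under which $Y\in\cY_{X,S}$ almost surely.

Without feedback, \cite[Lemma~3.3]{BL} gives one condition for the capacity to be zero and another for it to be positive, and \cite[Remark~3.5]{BL} exhibits a channel that meets neither. Deterministic channels, on which feedback is useless, are covered by Ahlswede's theorem on arbitrarily varying channels with known states \cite{Ah86}. Variable-length feedback codes for the SD-DMC are treated in \cite{KWT}. Feedback of a bounded number of bits has been studied for adversarial error-erasure channels in \cite{RJLP}.

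\subsection{Connection to Hat Guessing}

Two teams of $n_1$ and $n_2$ players wear hats in $q$ colors. Each player sees only the hats of the other team and guesses the color of their own. A \emph{winning strategy} guarantees at least one correct guess. It is thus a pair of maps
\[
g\colon[1:q]^{n_1}\to[1:q]^{n_2},\qquad h\colon[1:q]^{n_2}\to[1:q]^{n_1}
\]
such that, for all $\bu\in[1:q]^{n_1}$ and $\bv\in[1:q]^{n_2}$,
\begin{equation}\label{eq:hat}
\bigl(\exists\, i\colon h_i(\bv)=u_i\bigr)\quad\text{or}\quad\bigl(\exists\, j\colon g_j(\bu)=v_j\bigr).
\end{equation}
Butler, Hajiaghayi, Kleinberg, and Leighton \cite{BHKL} proved that winning strategies exist for every $q$ if the teams are large enough. The team sizes were reduced in \cite{GG} and then to a polynomial in $q$ by Alon, Ben-Eliezer, Shangguan, and Tamo \cite{ABST}.

The game enters our problem as follows. To avoid the outputs of Message~0, the encoder of Message~1 would like to know the state sequence under which Message~0 might have been sent, and vice versa. Each knows only its own. By \eqref{eq:hat}, the two can nevertheless arrange that one of them guesses one of the other's states correctly.

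\section{Problem Formulation and Results}\label{sec:res}

In all our settings the encoder observes the entire state sequence before transmission, and the decoder does not observe it.

\begin{definition}\label{def:code}
An $(n,M)$ zero-error code consists of disjoint sets $\cD_1,\dots,\cD_M\subseteq\cY^n$ and an encoder such that, for every message $m\in[1:M]$ and every $\bs\in\cS^n$, the output lies in $\cD_m$ with probability one. The input $X_i$ is a function of $(m,\bs)$ and of the following.
\begin{enumerate}
\item \emph{No feedback:} nothing else.
\item \emph{$K$-ary feedback:} nothing else if $i\le n_1$, and $\varphi(Y^{n_1})$ if $i>n_1$. The time $n_1\in[1:n-1]$ and the map $\varphi\colon\cY^{n_1}\to[1:K]$ are part of the code.
\item \emph{Full feedback:} $Y^{i-1}$.
\end{enumerate}
The largest possible values of $M$ are denoted $M(n)$, $M_K(n)$, and $\Mf(n)$. The capacities $C_0$, $C_{K,0}$, and $\Cf$ are the corresponding values of $\liminf_n\frac1n\log M$.
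\end{definition}

Thus a $K$-ary feedback code receives $\log K$ feedback bits in total, however long it is. Clearly $C_0\le C_{K,0}\le\Cf$.

\subsection{No Feedback}

Our first two theorems say when $C_0$ is positive and what it then equals.

\begin{theorem}\label{th:pos}
The capacity $C_0$ is positive iff
\begin{equation}\label{eq:pos}
\forall\, s\quad\exists\, x\quad\forall\, s'\quad\exists\, x'\colon\qquad \cY_{x,s}\cap\cY_{x',s'}=\emptyset .
\end{equation}
If \eqref{eq:pos} holds and $|\cS|\ge2$, then a bit can be sent error-free in $L(L+1)$ channel uses, where $L=\lceil2|\cS|\ln|\cS|\rceil$.
\end{theorem}

\begin{proof}
Deferred to Section~\ref{sec:pfpos}.
\end{proof}

The negation of \eqref{eq:pos} is the sufficient condition for $C_0=0$ in \cite[Lemma~3.3]{BL}. What is new is that no other obstruction exists.

For a PMF $\pi$ on $\cS^n$ define
\[
\alpha(\pi)=\max_{\pk}\ \sum_{\cD\in\pk}\pi\bigl(\cF(\cD)\bigr),
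\]
where $\pk$ ranges over the packings of $\cY^n$, and let
\begin{equation}\label{eq:alphan}
\alpha_n=\min_\pi\alpha(\pi)=\max_\mu\ \min_{\bs\in\cS^n}\ \E_{\pk\sim\mu}\bigl[N_\pk(\bs)\bigr].
\end{equation}
Here $\mu$ ranges over the PMFs on packings, and the second equality is the minimax theorem. Taking products of packings shows that $\alpha_n$ and $\alpha(P^n)$ are supermultiplicative in $n$. Both lie between $1$ and $|\cY|^n$.

\begin{theorem}\label{th:cap}
If \eqref{eq:pos} holds, then
\begin{equation}\label{eq:cap}
C_0=\sup_{n\ge1}\frac1n\log\alpha_n=\min_{P}\ \lim_{n\to\infty}\frac1n\log\alpha(P^n),
\end{equation}
where the minimum is over the PMFs on $\cS$.
\end{theorem}

\begin{proof}
Deferred to Section~\ref{sec:pfcap} and Appendix~\ref{app:iid}.
\end{proof}

For a single state, $\alpha_n$ is the independence number of the $n$-th strong power of the confusability graph. A single-letter form of \eqref{eq:cap} for all channels would therefore give one for the Shannon capacity of graphs, and we do not have one. The use of \eqref{eq:cap} is that it replaces a guarantee for every packing used by an average over packings. Already its first term gives a sharp bound.

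\begin{corollary}\label{co:gap}
Either $C_0=0$ or
\begin{equation}\label{eq:gap}
C_0\ge\log\Bigl(1+\frac1{|\cS|}\Bigr).
\end{equation}
For every value of $|\cS|$ some channel satisfies \eqref{eq:gap} with equality.
\end{corollary}

\begin{proof}
Suppose $C_0>0$. For $t\in\cS$ let $\cB_t=\cY_{x,t}$, where $x$ is the input that \eqref{eq:pos} provides for the state $t$. Every state can force $\cY\setminus\cB_t$, and the state $t$ can also force $\cB_t$. Using the packing $\{\cB_t,\cY\setminus\cB_t\}$ with $t$ uniform in \eqref{eq:alphan} gives $\alpha_1\ge1+1/|\cS|$, and \eqref{eq:cap} gives \eqref{eq:gap}. Equality holds in Example~\ref{ex:guess} ahead.
\end{proof}

It was suggested in \cite[Section~4]{BL} to bound the number of channel uses that one bit may require. Up to a factor of two, this is the same problem as the hat game.

\begin{remark}\label{re:bit}
Let $n_{\mathrm{bit}}(q)$ be the least $n$ such that $M(n)\ge2$ for every channel with $q$ states and $C_0>0$. Let $n_{\mathrm{hat}}(q)$ be the least $n$ such that two teams of $n$ players can win with $q$ colors. Then
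\[
n_{\mathrm{hat}}(q)\le n_{\mathrm{bit}}(q)\le2\,n_{\mathrm{hat}}(q).
\]
\end{remark}

This is proved in Appendix~\ref{app:bit}. Ran\dj elovi\'c \cite{Ra} recently showed that two teams of $n$ players can handle at most $(1+o(1))\,n/\log\log n$ colors. Hence $n_{\mathrm{bit}}(q)$ is $\Omega(q\log\log q)$, and by Theorem~\ref{th:pos} it is $O(q^2\log^2q)$.

\subsection{Limited Feedback}

A \emph{fractional packing} assigns a number $\nu_\cB\ge0$ to each nonempty $\cB\subseteq\cY$ so that $\sum_{\cB\ni y}\nu_\cB\le1$ for every $y\in\cY$. Define
\begin{equation}\label{eq:lp}
\alpha^*=\max_\nu\ \min_{s\in\cS}\ \sum_{\cB\colon s\in\cF(\cB)}\nu_\cB .
\end{equation}
For a PMF $P$ on $\cS$, call $w\colon\cY\to[0,\infty)$ a \emph{cover of $P$} if
\begin{equation}\label{eq:cover}
w(\cB)\ge P\bigl(\cF(\cB)\bigr)\quad\text{for all }\cB\subseteq\cY .
\end{equation}
By linear programming duality,
\begin{equation}\label{eq:dual}
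\alpha^*=\min_P\alpha^*(P),\quad\text{where}\quad
\alpha^*(P)=\max_\nu\sum_\cB\nu_\cB\,P\bigl(\cF(\cB)\bigr)=\min_{w\text{ covers }P}w(\cY).
\end{equation}
An average of packings is a fractional packing, so $1\le\alpha_1\le\alpha^*\le|\cY|$. For a single state, $\alpha^*$ is Shannon's fractional packing number.

\begin{theorem}\label{th:fb}
For every channel and every $n$,
\begin{equation}\label{eq:fbup}
\log\Mf(n)\le n\log\alpha^* .
\end{equation}
If \eqref{eq:posf} holds, then $\alpha^*\ge|\cY|/(|\cY|-1)$, and for all $n\ge2$ and $K\ge1$
\begin{equation}\label{eq:fblow}
\log M_K(n)\ge n\log\alpha^*-c\,\Bigl(\frac nK+\log n\Bigr),
\end{equation}
where $c$ depends only on $|\cX|$, $|\cS|$, and $|\cY|$. In particular, under \eqref{eq:posf},
\[
\Cf=\log\alpha^*\qquad\text{and}\qquad C_{K,0}\ge\Cf-c/K .
\]
\end{theorem}

\begin{proof}
Deferred to Section~\ref{sec:pffb}.
\end{proof}

The proof does not use \eqref{eq:BL}, and it shows as a by-product that \eqref{eq:BL} equals $\log\alpha^*$ under \eqref{eq:posf}. It also shows that every channel with $\Cf>0$ supports a positive rate with a bounded number of feedback bits. With $K=n$ we obtain
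\[
\log\Mf(n)=n\,\Cf-O(\log n),
\]
using one reply of $\log n$ bits. For comparison, the scheme of \cite{BL} uses feedback throughout and spends on the order of $\sqrt n\log n$ channel uses on its last block.

\begin{theorem}\label{th:tight}
If $C_0>0$ and $\Delta=\Cf-C_0>0$, then for every $K$
\[
C_{K,0}\le\Cf-\frac{\Delta^2}{\Delta+K\log|\cX|}.
\]
Consequently $\Cf-C_{K,0}=\Theta(1/K)$ on every such channel.
\end{theorem}

\begin{proof}
Deferred to Section~\ref{sec:pftight}.
\end{proof}

The pentagon channel, for which $C_0=\frac12\log5$ \cite{Lo} and $\Cf=\log\frac52$ \cite{Sh}, is one such channel. We can now also complete the proof of Corollary~\ref{co:gap}.

\begin{example}\label{ex:guess}
Let $\cS=[1:q]$ and $\cX=\{0\}\cup\cS$, and let $\cY$ be the set of all subsets of $\cS$. Let
\[
\cY_{0,s}=\{y: s\in y\}\qquad\text{and}\qquad\cY_{t,s}=\{y: t\notin y\},\quad t\in\cS .
\]
Then $C_0=\Cf=\log(1+1/q)$.
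\end{example}

\begin{proof}
Condition \eqref{eq:pos} holds with $x=0$ and $x'=s$, so \eqref{eq:gap} applies. Let $P$ be uniform, and let $w$ give weight $1/q$ to the output $\emptyset$ and to each of the $q$ singletons, and weight zero to all other outputs. If $\cB$ contains some $\cY_{t,s}$ with $t\ne0$, then $w(\cB)\ge1$. Otherwise $\cB$ contains the output $\{s\}$ for each $s\in\cF(\cB)$. So $w$ covers $P$, and $\alpha^*\le1+1/q$. Now apply \eqref{eq:fbup}.
\end{proof}

\subsection{Interval Channels}

Call $W$ an \emph{interval channel} if $\cY$ can be linearly ordered so that every $\cY_{x,s}$ is an interval. Deterministic channels are of this kind. So are the channels $Y=f(X,S)+Z$ with integer-valued $f$ and with noise $Z$ supported on an interval of integers. For this class $C_0$ has a complete single-letter description.

\begin{corollary}\label{co:int}
On an interval channel $\alpha_1=\alpha^*$. Hence $C_0=\Cf=\log\alpha^*$ if \eqref{eq:pos} holds, and $C_0=0$ otherwise.
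\end{corollary}

\begin{proof}
Take an optimal $\nu$ in \eqref{eq:lp} and replace each $\cB$ by its maximal subintervals, adding $\nu_\cB$ to the weight of each. The result is again a fractional packing. A state that can force $\cB$ can force one of these subintervals, so the result is again optimal. The incidence matrix of points and intervals is totally unimodular \cite[Section~19.3]{Sc}, so every fractional packing by intervals is an average of packings. Thus $\alpha_1\ge\alpha^*$. The rest follows from Theorems~\ref{th:pos} and~\ref{th:cap} and from \eqref{eq:fbup}.
\end{proof}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|ccc}
$\cY_{x,s}$ & $s=1$ & $s=2$ & $s=4$\\\hline
$x=0$ & $\{2,3\}$ & $\{1,5\}$ & $\{2,3\}$\\
$x=1$ & $\{4,5\}$ & $\{3,4\}$ & $\{1,5\}$
\end{tabular}
\qquad
\begin{tabular}{c|ccc}
$\cY_{x,s}$ & $s=1$ & $s=2$ & $s=3$\\\hline
$x=0$ & $\{1\}$ & $\{3\}$ & $\{1,2\}$\\
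$x=1$ & $\{2\}$ & $\{4\}$ & $\{3,4\}$
\end{tabular}
\caption{The supports in Example~\ref{ex:open} (left) and Example~\ref{ex:zero} (right).}
\label{tb}
\end{table}

\begin{example}\label{ex:open}
The channel on the left of Table~\ref{tb} is the one left undecided in \cite[Remark~3.5]{BL}. Its capacity is $C_0=\log\frac32$.
\end{example}

\begin{proof}
Condition \eqref{eq:pos} holds with $x=0$ in every state. Mixing the packings $\{\{2,3\},\{4,5,1\}\}$ and $\{\{2,3,4\},\{5,1\}\}$ equally gives $\alpha_1\ge\frac32$. Weight $\frac12$ on each of the outputs $3,4,5$ covers the uniform PMF on the states $1$ and $2$, so $\alpha^*\le\frac32$.
\end{proof}

\begin{example}\label{ex:zero}
The channel on the right of Table~\ref{tb} has $\Cf=\log\alpha_1=\log\frac43$, yet $C_0=0$. Theorem~\ref{th:cap} is thus false without the hypothesis \eqref{eq:pos}.
\end{example}

\begin{proof}
Condition \eqref{eq:posf} holds, and \eqref{eq:pos} fails at $s=3$. The packing into singletons with probability $\frac13$ and the packing $\{\{1,2\},\{3,4\}\}$ with probability $\frac23$ give $\alpha_1\ge\frac43$. The weights $w\equiv\frac13$ cover the uniform PMF, so $\alpha^*\le\frac43$.
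\end{proof}

\subsection{Constrained States}

Let $\lambda\colon\cS\to[0,\infty)$ be a cost function, and let $\min\lambda<\Lambda<\max\lambda$. Cut the time axis into consecutive blocks of length $l$, and admit only the state sequences whose average cost is at most $\Lambda$ in every complete block. Following \cite{BL}, let $\Cf^{(2)}(\Lambda)$ be the limit inferior, as $l\to\infty$, of the resulting full-feedback capacity.

By \cite[Theorem~2.26]{BL}, this capacity is zero unless
\begin{equation}\label{eq:pairs}
\forall\, s,s'\text{ with }\lambda(s)+\lambda(s')\le2\Lambda\quad\exists\, x,x'\colon\qquad\cY_{x,s}\cap\cY_{x',s'}=\emptyset .
\end{equation}
If \eqref{eq:pairs} holds, the same theorem says that the capacity is given by \eqref{eq:BL} with $P_S$ restricted by $\E[\lambda(S)]\le\Lambda$. Whether \eqref{eq:pairs} suffices for positivity was left open there. It does not.

\begin{theorem}\label{th:cost}
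The capacity $\Cf^{(2)}(\Lambda)$ is positive iff \eqref{eq:pairs} holds and $\alpha^*(P)>1$ for every PMF $P$ with $\E_P[\lambda(S)]\le\Lambda$. The second condition does not follow from the first.
\end{theorem}

\begin{proof}
Deferred to Appendix~\ref{app:cost}.
\end{proof}

\section{Selected Proofs}\label{sec:proofs}

\subsection{A Proof of Theorem~\ref{th:pos}}\label{sec:pfpos}

We need the following form of a result of Alon, Ben-Eliezer, Shangguan, and Tamo \cite{ABST}. We include their random construction in order to have explicit constants.

\begin{lemma}\label{le:hat}
For $q\ge2$ and $L=\lceil2q\ln q\rceil$, teams of $n_1=L$ and $n_2=L^2$ players have a winning strategy with $q$ colors.
\end{lemma}

\begin{proof}
Draw all the values $g_j(\bu)$ independently and uniformly. Say that $\bu$ \emph{misses} $\bv$ if $g_j(\bu)\ne v_j$ for all $j$. The probability that some $\bv$ is missed by $L+1$ distinct tuples $\bu$ is at most
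\[
q^{L^2}q^{L(L+1)}e^{-L^2(L+1)/q}<\exp\bigl\{L(L+1)(2\ln q-L/q)\bigr\}\le1 .
\]
Fix a map $g$ for which this does not happen. Given $\bv$, let $\bu^{(1)},\dots,\bu^{(r)}$ be the tuples that miss it, so $r\le L$. Put $h_i(\bv)=u^{(i)}_i$ for $i\le r$, and choose the other components arbitrarily. Then \eqref{eq:hat} holds.
\end{proof}

\begin{proof}[Direct Part]
Assume \eqref{eq:pos}. If $|\cS|=1$, two inputs have disjoint supports and we are done. Otherwise identify $\cS$ with $[1:q]$, and choose inputs $a(s)$ and $b(s,s')$ such that
\begin{equation}\label{eq:ab}
\cY_{a(s),s}\cap\cY_{b(s,s'),s'}=\emptyset\qquad\text{for all }s,s'\in\cS .
\end{equation}
Let $(g,h)$ be a winning strategy for teams of sizes $n_1$ and $n_2$. We use two blocks of these lengths, with state sequences $\bu$ and $\bv$. The bit $m\in\{0,1\}$ is encoded as follows:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cc}
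 & \text{Block 1, position }i & \text{Block 2, position }j\\\hline
m=0 & a(u_i) & b\bigl(g_j(\bu),v_j\bigr)\\
m=1 & b\bigl(h_i(\bv),u_i\bigr) & a(v_j)
\end{array}
\]
Compare the bit $0$ sent under $(\bu,\bv)$ with the bit $1$ sent under any $(\bu',\bv')$, and apply \eqref{eq:hat} to the pair $(\bu,\bv')$.
\begin{itemize}
\item If $h_i(\bv')=u_i$, then the two supports at position $i$ of Block~1 are $\cY_{a(u_i),u_i}$ and $\cY_{b(u_i,u_i'),u_i'}$.
\item If $g_j(\bu)=v_j'$, then the two supports at position $j$ of Block~2 are $\cY_{b(v_j',v_j),v_j}$ and $\cY_{a(v_j'),v_j'}$.
\end{itemize}
In either case the two supports are disjoint by \eqref{eq:ab}. No output sequence can therefore arise from both bit values, and $M(n_1+n_2)\ge2$. Repeating the code gives $C_0>0$, and Lemma~\ref{le:hat} gives the stated length.
\end{proof}

\begin{proof}[Converse Part]
This is the argument of \cite[Lemma~3.3]{BL}. If \eqref{eq:pos} fails, there are a state $s^\star$ and a map $\kappa\colon\cX\to\cS$ such that $\cY_{x,s^\star}$ meets $\cY_{x',\kappa(x)}$ for all $x$ and $x'$. Let $\bx$ be the codeword of one message under the state sequence $(s^\star,\dots,s^\star)$. Under the state sequence $(\kappa(x_1),\dots,\kappa(x_n))$, the codeword of any other message shares a possible output with it. Hence $M(n)=1$ for all $n$.
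\end{proof}

\subsection{A Proof of Theorem~\ref{th:cap}}\label{sec:pfcap}

We first allow the encoder to tell the decoder, over a noiseless side link, which of $J$ decoding rules to use. Formally, an \emph{$(n,M,J)$ assisted code} consists of sets $\cD_{m,j}\subseteq\cY^n$ for $m\in[1:M]$ and $j\in[1:J]$, possibly empty, with two properties. For each $j$ the sets $\cD_{1,j},\dots,\cD_{M,j}$ are disjoint. And for each $(m,\bs)$ there is an index $j(m,\bs)$ such that $\bs$ can force $\cD_{m,j(m,\bs)}$.

This is a zero-error version of the message-cognizant helper of \cite{LWY}. The next lemma shows that the side link can be removed at the price of its own rate. Its use of a short prefix recalls Ahlswede's elimination technique \cite{Ah78}.

\begin{lemma}\label{le:boot}
If $C_0>0$, then every $(n,M,J)$ assisted code satisfies $M/J\le2^{nC_0}$.
\end{lemma}

\begin{proof}
We may assume $M\ge J$. Let $M'=\lfloor M/J\rfloor$, and regard $[1:M']\times[1:J]$ as a subset of $[1:M]$. Since $C_0>0$, some no-feedback code of length $n_0$ has at least $J$ messages. We use it as a prefix, followed by $r$ blocks of length $n$ with state sequences $\bs^{(1)},\dots,\bs^{(r)}$.

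To send $(m_1,\dots,m_r)\in[1:M']^r$, the encoder puts $j_{r+1}=1$ and computes backwards
\[
j_b=j\bigl((m_b,j_{b+1}),\bs^{(b)}\bigr),\qquad b=r,r-1,\dots,1 .
\]
It can do so because it knows all the states in advance. It sends $j_1$ in the prefix, and in Block~$b$ it forces the set $\cD_{(m_b,j_{b+1}),\,j_b}$. The decoder works forwards: knowing $j_b$, it reads $(m_b,j_{b+1})$ from Block~$b$. Letting $r\to\infty$ gives $\lfloor M/J\rfloor\le2^{nC_0}$.

The $k$-fold product of the given code is a $(kn,M^k,J^k)$ assisted code. Applying the last inequality to it and letting $k\to\infty$ removes the floor.
\end{proof}

\begin{proof}[Direct Part]
By Theorem~\ref{th:pos}, $C_0>0$. Fix $n$, let $\mu$ attain the maximum in \eqref{eq:alphan}, and put
\[
M=|\cY|^n,\qquad J=\lfloor\tau_nM/\alpha_n\rfloor .
\]
Independently for each $j\in[1:J]$, draw a packing from $\mu$ and label its members by a uniformly random injection into $[1:M]$. Let $\cD_{m,j}$ be the member labeled $m$, or the empty set if there is none.

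A given $\bs$ can force $\cD_{m,j}$ with probability $\E[N_\pk(\bs)]/M\ge\alpha_n/M$. Since $J\alpha_n/M>\tau_n-1$, the probability that some pair $(m,\bs)$ has no suitable $j$ is less than
\[
|\cY|^n|\cS|^ne^{-(\tau_n-1)}=1 .
\]
An $(n,M,J)$ assisted code therefore exists, and Lemma~\ref{le:boot} gives $\alpha_n\le\tau_n2^{nC_0}$. We apply this at length $kn$, use $\alpha_n^k\le\alpha_{kn}$, and let $k\to\infty$ to obtain
\begin{equation}\label{eq:alphaC}
\alpha_n\le2^{nC_0}\qquad\text{for all }n .\qedhere
\end{equation}
\end{proof}

\begin{proof}[Converse Part]
The decoding sets of a no-feedback code form a packing, and every $\bs$ can force each of them. Hence $M(n)\le\alpha_n\le\alpha(P^n)$ for every $P$. With \eqref{eq:alphaC} this proves the first equality in \eqref{eq:cap}. It also shows that each of the limits in \eqref{eq:cap}, which exist by supermultiplicativity, is at least $C_0$. Appendix~\ref{app:iid} constructs a $P$ for which the limit is at most $C_0$.
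\end{proof}

\subsection{A Proof of Theorem~\ref{th:fb}}\label{sec:pffb}

Our scheme has two blocks. The first leaves the decoder with a short list, as in \cite{El}. As in \cite{BL}, the list concerns both the message and the states of the last block, and that block uses random codewords. The feedback symbol only names a codebook that separates the list, an idea familiar from Orlitsky's two-message protocols \cite{Or}. The first block rests on the following lemma.

\begin{lemma}\label{le:list}
If $\cI$ is a set with $|\cI|\le(\alpha^*)^n$, then there are sets $\cE_i\subseteq\cY^n$, $i\in\cI$, such that every $\bs\in\cS^n$ can force every $\cE_i$, and every $\by\in\cY^n$ lies in fewer than $5\tau_n$ of them.
\end{lemma}

\begin{proof}
Let $\nu$ be optimal in \eqref{eq:lp}, and let $\sigma=\sum_\cB\nu_\cB\ge\alpha^*$. A \emph{random box} is a product $\cB_1\times\dots\times\cB_n$ with independent factors of law $\nu/\sigma$. A given $\bs$ can force it with probability at least $(\alpha^*/\sigma)^n$, and a given $\by$ lies in it with probability at most $\sigma^{-n}$. Let each $\cE_i$ be the union of $J=\lceil\tau_n(\sigma/\alpha^*)^n\rceil$ random boxes, with all $|\cI|J$ boxes independent.

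A given $\bs$ cannot force a given $\cE_i$ with probability at most $e^{-\tau_n}$. Since $|\cI|\le|\cY|^n$, this happens for some $(i,\bs)$ with probability at most $1/e$.

The number $Z$ of boxes containing a given $\by$ is a sum of independent indicators, with mean at most $|\cI|J\sigma^{-n}\le\tau_n+1\le2\tau_n$. Hence $\E[e^Z]\le e^{2(e-1)\tau_n}\le e^{4\tau_n}$, and $Z\ge5\tau_n$ has probability at most $e^{-\tau_n}$. This happens for some $\by$ with probability at most $1/e$. As $2/e<1$, suitable sets exist.
\end{proof}

\begin{proof}[Direct Part]
Assume \eqref{eq:posf}. Taking $s'=s$ shows that $|\cX|,|\cY|\ge2$ and that every state can force $\cY\setminus\{y\}$ for every $y$. Giving each of these sets the weight $1/(|\cY|-1)$ yields $\alpha^*\ge|\cY|/(|\cY|-1)$.

Let $\gamma=-\log(1-|\cX|^{-2})$, and put
\[
n_2=\Bigl\lfloor\frac1\gamma\Bigl(2\log(5\tau_n)+\frac nK\log|\cY|\Bigr)\Bigr\rfloor+1,\qquad
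n_1=n-n_2,\qquad M=\bigl\lfloor(\alpha^*)^{n_1}|\cS|^{-n_2}\bigr\rfloor .
\]
We prove that
\begin{equation}\label{eq:goal}
\log M_K(n)\ge n\log\alpha^*-n_2\log\bigl(|\cS|\,|\cY|\bigr)-1,
\end{equation}
which implies \eqref{eq:fblow}. If $n_1\le0$ or $M=0$, the right-hand side of \eqref{eq:goal} is negative. Otherwise it is at most $\log M$, so it suffices to construct a code with $M$ messages.

Apply Lemma~\ref{le:list} at length $n_1$ to $\cI=[1:M]\times\cS^{n_2}$. If the message is $m$ and the states of Block~2 are $\bv$, the encoder forces $\cE_{(m,\bv)}$ in Block~1. Having seen the Block-1 output $\by$, the decoder knows that $(m,\bv)$ lies in the list
\[
\cL(\by)=\{i\in\cI:\by\in\cE_i\},
\]
which has fewer than $5\tau_n$ elements.

For Block~2, draw codewords $\bx(m,\bv,k)$ independently and uniformly from $\cX^{n_2}$, for all $(m,\bv)\in\cI$ and $k\in[1:K]$. Call $k$ \emph{good for $\by$} if
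\[
\cY_{\bx(m,\bv,k),\bv}\cap\cY_{\bx(m',\bv',k),\bv'}=\emptyset
\quad\text{for all }(m,\bv),(m',\bv')\in\cL(\by)\text{ with }m\ne m' .
\]
By \eqref{eq:posf}, each position separates a given pair with probability at least $|\cX|^{-2}$. So $k$ fails to be good for $\by$ with probability at most $(5\tau_n)^22^{-\gamma n_2}$, and these events are independent for different $k$. By the choice of $n_2$, the probability that some $\by$ has no good index is at most
\[
|\cY|^{n_1}\Bigl((5\tau_n)^22^{-\gamma n_2}\Bigr)^K<|\cY|^{n_1-n}<1 .
\]
Fix codewords for which every $\by$ has a good index $\varphi(\by)$. The receiver feeds back $k=\varphi(\by)$, and the encoder sends $\bx(m,\bv,k)$. Every entry of $\cL(\by)$ that is compatible with the Block-2 output then contains the true message.
\end{proof}

For the converse, let $\Ff(\cD)\supseteq\cF(\cD)$ be the set of state sequences under which some encoder with full feedback can guarantee an output in $\cD$.

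\begin{lemma}\label{le:prod}
If $w$ covers $P$, then $w^n(\cD)\ge P^n\bigl(\Ff(\cD)\bigr)$ for all $n$ and all $\cD\subseteq\cY^n$.
\end{lemma}

\begin{proof}
For $n=1$ this is \eqref{eq:cover}. For $n>1$ let $\cD_y=\{\by\in\cY^{n-1}:(y,\by)\in\cD\}$, and for $\bv\in\cS^{n-1}$ let $\cB_\bv=\{y:\bv\in\Ff(\cD_y)\}$. If $(s,\bv)\in\Ff(\cD)$, then every possible first output lies in $\cB_\bv$, so $s\in\cF(\cB_\bv)$. Using \eqref{eq:cover} and then the induction hypothesis,
\begin{align*}
P^n\bigl(\Ff(\cD)\bigr)&\le\sum_\bv P^{n-1}(\bv)\,w(\cB_\bv)=\sum_yw(y)\,P^{n-1}\bigl(\Ff(\cD_y)\bigr)\\
&\le\sum_yw(y)\,w^{n-1}(\cD_y)=w^n(\cD).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Converse Part]
By \eqref{eq:dual} some $P$ has a cover with $w(\cY)=\alpha^*$. Each decoding set of a full-feedback code satisfies $\Ff(\cD_m)=\cS^n$, so $w^n(\cD_m)\ge1$ by Lemma~\ref{le:prod}. The decoding sets are disjoint, and therefore $M\le w^n(\cY^n)=(\alpha^*)^n$.
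\end{proof}

\subsection{A Proof of Theorem~\ref{th:tight}}\label{sec:pftight}

Consider an $(n,M)$ code with $K$-ary feedback, and let $n_2=n-n_1$. Put $G=\Cf-\frac1n\log M$ and $\beta=n_2/n$. We show that the second block can be neither long nor short unless $G$ is large.

\emph{A long second block loses rate.} For $\by\in\cY^{n_1}$ let $\cD_{m,\by}=\{\by':(\by,\by')\in\cD_m\}$. For $\bv\in\cS^{n_2}$ let $\cE_{m,\bv}=\{\by:\bv\in\cF(\cD_{m,\by})\}$. No feedback arrives during the second block, so every sequence in $\cS^{n_1}$ can force $\cE_{m,\bv}$. With $w$ as in the last proof, Lemma~\ref{le:prod} gives $w^{n_1}(\cE_{m,\bv})\ge1$. Average over $\bv\sim\pi$, where $\alpha(\pi)=\alpha_{n_2}$, and sum over $m$. The sets $\cD_{m,\by}$ are disjoint for fixed $\by$, so
\[
M\le\sum_\by w^{n_1}(\by)\sum_m\pi\bigl(\cF(\cD_{m,\by})\bigr)\le(\alpha^*)^{n_1}\alpha_{n_2}\le2^{n_1\Cf+n_2C_0},
\]
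where the last step uses Theorem~\ref{th:fb} and \eqref{eq:alphaC}. Thus
\begin{equation}\label{eq:long}
G\ge\beta\Delta .
\end{equation}

\emph{A short second block can be simulated.} Fix $\bv\in\cS^{n_2}$, and for each $\bx\in\cX^{n_2}$ fix an output $\eta(\bx)\in\cY_{\bx,\bv}$. For $j=(\bx_1,\dots,\bx_K)\in(\cX^{n_2})^K$ define
\[
\tilde\cD_{m,j}=\bigl\{\by\in\cY^{n_1}:\bigl(\by,\eta(\bx_{\varphi(\by)})\bigr)\in\cD_m\bigr\}.
\]
These sets are disjoint for fixed $j$. Given $m$ and $\bu\in\cS^{n_1}$, let $j$ list the $K$ second-block codewords that the encoder would send for $m$ under the states $(\bu,\bv)$. Then $\bu$ can force $\tilde\cD_{m,j}$. We thus have an $(n_1,M,|\cX|^{Kn_2})$ assisted code, and Lemma~\ref{le:boot} gives $\log M\le nC_0+Kn_2\log|\cX|$. Equivalently,
\begin{equation}\label{eq:short}
\Delta-G\le K\beta\log|\cX| .
\end{equation}

Eliminating $\beta$ from \eqref{eq:long} and \eqref{eq:short} gives $G\ge\Delta^2/(\Delta+K\log|\cX|)$. This holds for every code, which proves the theorem.\qed

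\section{Summary}\label{sec:sum}

For the SD-DMC whose encoder knows the states in advance, the role of feedback in zero-error communication can be described as follows.
\begin{itemize}
\item Without feedback the capacity is positive iff \eqref{eq:pos} holds. It is then given by \eqref{eq:cap}, and its least possible value is $\log(1+1/|\cS|)$.
\item Feedback raises the capacity from zero exactly when \eqref{eq:posf} holds and \eqref{eq:pos} does not. A bounded number of feedback bits suffices for this.
\item Under \eqref{eq:posf} the feedback capacity is $\log\alpha^*$, and one $K$-ary reply comes within $O(1/K)$ of it.
\end{itemize}
The two capacities are governed by the same packing problem. Averages of packings give achievable rates without feedback, and fractional packings give the capacity with feedback. On interval channels the two relaxations have the same value.

Some questions remain. The order of $n_{\mathrm{bit}}(q)$ is known only to lie between $q\log\log q$ and $q^2\log^2q$; by Remark~\ref{re:bit}, determining it means solving the hat problem for complete bipartite graphs. We do not know whether the term $\log n$ in \eqref{eq:fblow} is needed. Nor have we solved the other state constraint of \cite{BL}, in which the cost is averaged over the whole codeword.

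\appendix

\section{A Proof of the Second Equality in Theorem~\ref{th:cap}}\label{app:iid}

Assuming \eqref{eq:pos}, we find a PMF $P$ with $\lim_k\frac1k\log\alpha(P^k)\le C_0$. The argument is an instance of duality for differences of convex functions \cite{To}.

For a vector $t$ of nonnegative integers indexed by $\cS$, let $|t|=\sum_st_s$, and let $\cT_t$ be the set of sequences in which each $s$ occurs $t_s$ times. Define
\[
A(t)=\max_\pk\sum_{\bs\in\cT_t}N_\pk(\bs),\qquad A(0)=1 .
\]
Then $1\le A(t)\le(|\cS||\cY|)^{|t|}$, and products of packings give $A(t+t')\ge A(t)A(t')$. In particular, $A$ is nondecreasing in each component.

The function $\alpha(\pi)$ is convex and invariant under permutations of the coordinates. So the minimum in \eqref{eq:alphan} is attained by a $\pi$ that is constant on each $\cT_t$. This $\pi$ gives probability at least $(n+1)^{-|\cS|}$ to some $\cT_{t^{(n)}}$, whence $\alpha_n\ge(n+1)^{-|\cS|}A(t^{(n)})/|\cT_{t^{(n)}}|$. Using \eqref{eq:alphaC} and $|\cT_t|\le2^{|t|H(t/|t|)}$, we obtain
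\begin{equation}\label{eq:A}
\log A(t^{(n)})\le n\bigl(C_0+H(t^{(n)}/n)\bigr)+|\cS|\log(n+1).
\end{equation}
Pass to a subsequence along which $t^{(n)}/n$ converges to a PMF $p$, and let $\cS_+$ be the support of $p$. For $z\in[0,\infty)^{\cS_+}$ define
\[
\psi(z)=\sup\Bigl\{\sum_i\theta_i\log A(t^i)\ :\ \sum_i\theta_it^i=z\Bigr\}.
\]
The sums are finite, with $\theta_i\ge0$ and with nonnegative integer vectors $t^i$ supported on $\cS_+$. The function $\psi$ is finite, concave, and positively homogeneous.

Take any representation $p=\sum_i\theta_it^i$ and any $\epsilon\in(0,1)$. For large $n$ in the subsequence we have $\sum_i\lfloor(1-\epsilon)n\theta_i\rfloor t^i\le t^{(n)}$ componentwise, and hence
\[
\sum_i\lfloor(1-\epsilon)n\theta_i\rfloor\log A(t^i)\le\log A(t^{(n)}).
\]
Divide by $n$, use \eqref{eq:A}, and let $n\to\infty$ and then $\epsilon\to0$. This gives $\psi(p)\le C_0+H(p)$.

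The point $p$ is interior to the domain of $\psi$, so $\psi$ has a supergradient $\ell$ there. By homogeneity, $\psi(p)=\langle\ell,p\rangle$ and $\psi(z)\le\langle\ell,z\rangle$ for all $z$. In particular $A(t)\le2^{\langle\ell,t\rangle}$ for all $t$ supported on $\cS_+$.

Let $Z=\sum_{s\in\cS_+}2^{-\ell_s}$, and let $P(s)=2^{-\ell_s}/Z$ on $\cS_+$ and $P(s)=0$ elsewhere. Summing over the $t$ supported on $\cS_+$ with $|t|=k$,
\[
\alpha(P^k)\le\sum_tA(t)\,2^{-\langle\ell,t\rangle}Z^{-k}\le(k+1)^{|\cS|}Z^{-k}.
\]
Finally, $0\le D(p\|P)=\langle\ell,p\rangle+\log Z-H(p)$. Therefore
\[
\lim_{k\to\infty}\frac1k\log\alpha(P^k)\le-\log Z\le\psi(p)-H(p)\le C_0 ,
\]
as required.\qed

\section{A Proof of Remark~\ref{re:bit}}\label{app:bit}

The direct part of Theorem~\ref{th:pos} works with any winning strategy, which gives the upper bound.

For the lower bound, consider the channel of Example~\ref{ex:guess}. There $\cY_{x,s}$ and $\cY_{x',s'}$ are disjoint only if $(x,x')=(0,s)$ or $(x,x')=(s',0)$. Suppose a no-feedback code of length $n$ sends one bit, with codewords $f(0,\bs)$ and $f(1,\bs)$. Let $g(\bu)$ be $f(0,\bu)$ with each symbol $0$ replaced by $1$, and obtain $h(\bv)$ from $f(1,\bv)$ in the same way.

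For all $\bu$ and $\bv$, some position $i$ must separate the bit $0$ sent under $\bu$ from the bit $1$ sent under $\bv$. At this position $f_i(1,\bv)=u_i$ or $f_i(0,\bu)=v_i$. Hence $(g,h)$ satisfies \eqref{eq:hat}, and $n\ge n_{\mathrm{hat}}(q)$.\qed

\section{A Proof of Theorem~\ref{th:cost}}\label{app:cost}

Call $P$ \emph{feasible} if $\E_P[\lambda(S)]\le\Lambda$. Note that $\alpha^*(P)\ge1$ for every $P$, as $\nu_\cY=1$ shows.

\begin{proof}[Direct Part]
Assume both conditions. The function $\alpha^*(P)$ is a maximum of finitely many linear functions and thus continuous. So there is a $\delta>0$ with $\alpha^*(P)\ge1+\delta$ for all feasible $P$.

Fix a feasible $P$, let $\nu$ attain $\alpha^*(P)$ in \eqref{eq:dual}, and put $\sigma=\sum_\cB\nu_\cB\le|\cY|$. Let $U$ be a random subset of $\cY$ with law $\nu/\sigma$, independent of $S\sim P$. Choose $X$ so as to force $U$ whenever the state permits. Under every law allowed in \eqref{eq:BL}, the event $\{Y\in U\}$ has probability at least $(1+\delta)/\sigma$. Under the product of the marginals of $U$ and $Y$ it has probability at most $1/\sigma$. Pinsker's inequality now gives
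\[
I(U;Y)-I(U;S)=I(U;Y)\ge2\delta^2/|\cY|^2 .
\]
By \cite[Theorem~2.26]{BL}, $\Cf^{(2)}(\Lambda)$ is at least this number.
\end{proof}

\begin{proof}[Converse Part]
The necessity of \eqref{eq:pairs} is part of \cite[Theorem~2.26]{BL}. Suppose some feasible $P$ has $\alpha^*(P)=1$, and let $w$ cover $P$ with $w(\cY)=1$. Let $\rho_l$ be the $P^l$-probability that a block has average cost at most $\Lambda$. The central limit theorem gives $\liminf_l\rho_l\ge\frac12$; if the cost is almost surely constant, then $\rho_l=1$.

Every admitted state sequence lies in $\Ff(\cD_m)$ for every $m$, so Lemma~\ref{le:prod} gives $w^n(\cD_m)\ge\rho_l^{\lfloor n/l\rfloor}$. Summing over $m$ shows that the rate is at most $-\frac1l\log\rho_l$, which tends to zero as $l\to\infty$.
\end{proof}

It remains to give a channel that satisfies \eqref{eq:pairs} but not the second condition. Let $\cX=\{0,1\}$, $\cY=\{1,2,3\}$, and $\cS=\{0\}\cup\cY$. For $s\in\cY$ let
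\[
\cY_{0,s}=\{s\},\qquad\cY_{1,s}=\cY\setminus\{s\},\qquad\lambda(s)=0 .
\]
In the state $0$ let every output be possible for both inputs, and let $\lambda(0)=1$. Take $\frac13\le\Lambda<\frac12$.

Condition \eqref{eq:pairs} then concerns only $s,s'\in\cY$. It holds with $(x,x')=(0,0)$ if $s\ne s'$ and with $(x,x')=(0,1)$ if $s=s'$. On the other hand, the PMF with $P(0)=\frac13$ and $P(s)=\frac29$ for $s\in\cY$ is feasible. For it, $P(\cF(\cB))$ equals $\frac29$, $\frac23$, and $1$ when $|\cB|$ is $1$, $2$, and $3$, respectively. So $w\equiv\frac13$ covers $P$, and $\alpha^*(P)=1$.

\end{document}
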